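# SUPG-stabilized Virtual Elements for recirculating flows: a solver of nearly linear complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear systems produced by SUPG-stabilized Virtual Element Methods of any order for planar diffusion-convection problems without reaction. The advective field may have closed streamlines, separatrices and stagnation points, and the quasi-uniform polygonal mesh need not be aligned with it. For $N$ unknowns and any diffusion coefficient $0<\varepsilon\le1$, we construct a deterministic solver that reaches relative accuracy $\delta$ in the SUPG norm in $O(N\log^3N\,\log(N/(\varepsilon\delta)))$ operations. The accuracy of the discretization is reached in $O(N\log^4N)$ operations, independently of $\varepsilon$. The key fact is that, for separators transversal to the flow, the frontal matrices of order $n$ in nested dissection have numerical bandwidth about $\sqrt n$. The results also hold for the classical SUPG finite element method.

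## 1 Introduction

The Streamline Upwind Petrov–Galerkin (SUPG) method [8] is a standard discretization of convection dominated problems. It was carried over to the Virtual Element Method (VEM) [2], and hence to polygonal meshes, in [4]. Beirão da Veiga, Dassi, Lovadina and Vacca [3] then proved error bounds that do not deteriorate as the diffusion $\varepsilon$ tends to zero, for a divergence-free field and no reaction term. A robust method also requires that its $N$ equations can be solved at a cost close to $N$, whatever $\varepsilon$ is.

This is an old problem, and its difficult case is that of recirculating flows. When all streamlines cross the domain, one can order the unknowns downwind and sweep [5, 22]. A closed streamline has no upwind end. Without reaction, a signal may travel around it of the order of $1/\varepsilon$ times before it is damped, and the resulting slow modes are a well-known obstacle for multigrid [7].

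The rigorous results closest to ours are the following. Olshanskii and Reusken [19] proved robust multigrid convergence for linear SUPG elements with a constant field aligned with the grid. The nearly linear time algorithms for directed Laplacians [10] require diagonal dominance, which SUPG matrices lack in general. Low-rank direct solvers [18] are designed for elliptic behaviour; for dominant convection, Saunier et al. [20] study the approximability of the inverse by hierarchical matrices built on flow-aligned clusters. For SUPG on unstructured meshes with recirculation, the only general bound we know of is that of nested dissection [14, 17], which is $O(N^{3/2})$ with classical dense linear algebra.

In this paper we prove a nearly linear bound in that setting. The solver is set up in $O(N\log^2N\log(N/\varepsilon))$ operations, after which relative accuracy $\delta$ costs $O(N\log^3N\log(\delta^{-1}\log N))$ operations (Theorem 5.1). If only the accuracy of the discretization is required, the dependence on $\varepsilon$ disappears (Corollary 5.1). We assume no reaction term, no bound on the time a particle spends in the domain, and no relation between $\varepsilon$ and the mesh size.

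The idea is an operation count. While crossing a square of $n\times n$ cells, a signal spreads over only about $\sqrt n$ cells in the crosswind direction. Suppose that the sides of the square are transversal to the flow and that its boundary unknowns are sorted by streamline. Then its Schur complement is numerically banded, and the elimination costs $n(\sqrt n)^2=n^2$ operations instead of $n^3$. This is the number of cells in the square, so each level of nested dissection has linear cost. The same count applies to the last system, in which the streamlines close up. Regions where diffusion dominates are first reduced to a graded coarse space.

Several tools are classical. Crosswind localization for SUPG goes back to [15, 16], conjugation by exponential weights to [11], and selected inversion to [13]. Truncated elimination based on exponential decay was analysed for elliptic problems in [21]. Our outer iteration combines ideas from [6, 23]. What is new is the use of the $\sqrt n$ crosswind scale in a transversal dissection, and the resulting complexity theorem.

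Section 2 describes the continuous problem and Section 3 the discretization. The solver is constructed in Section 4 and analysed in Section 5.

We use the standard notation for Sobolev norms. For vectors, $|\cdot|$ is the Euclidean norm, and for matrices $\|\cdot\|$ is the spectral norm. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $\Omega$, the order $k$, the constants in (A0) and (A1), and those in the stabilization. They never depend on $\varepsilon$ or on the mesh size. An *operation* is an exact arithmetic operation, a comparison, or an evaluation of an elementary function or of the functions $\zeta,\nabla\zeta$ in (A0). The stiffness matrix and the load vector are taken as assembled.

## 2 Continuous Problem

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon, $V=H^1_0(\Omega)$, $f\in L^2(\Omega)$ and $0<\varepsilon\le1$. We look for $u\in V$ such that
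$$
\varepsilon(\nabla u,\nabla v)+b(u,v)=(f,v)\quad\forall v\in V,\qquad b(u,v):=(\boldsymbol\beta\cdot\nabla u,v).
\tag{2.1}
$$
We write $\mathbf{curl}\,\zeta=(\partial_2\zeta,-\partial_1\zeta)$ and $\operatorname{dist}(\cdot,\emptyset)=\infty$.

**(A0) Advective field.** We have $\boldsymbol\beta=\lambda(\zeta)\,\mathbf{curl}\,\zeta$ with $\zeta\in W^2_\infty(\mathbb R^2)$ and $\lambda\in W^1_\infty(\mathbb R)$. There are finite, possibly empty, sets $Z\subset\overline\Omega$ and $Y\subset\mathbb R$ such that
$$
|\nabla\zeta(x)|\gtrsim\min\{1,\operatorname{dist}(x,Z)\}\ \text{ on }\overline\Omega,\qquad
|\lambda(s)|\simeq d(s):=\min\{1,\operatorname{dist}(s,Y)\}\ \text{ on }\mathbb R .
$$

In particular $\operatorname{div}\boldsymbol\beta=0$, and $b$ is skew-symmetric on $V$.

**Remark 2.1.** With $\lambda\equiv1$, (A0) holds for every $C^2$ stream function whose critical points in $\overline\Omega$ are nondegenerate, which is the generic case. This includes cellular flows and the double glazing benchmark $\zeta=-(1-x^2)(1-y^2)$ of [12]. The factor $\lambda$ allows whole curves of zeros. Examples, after modifying $\zeta$ and $\lambda$ where they are not used, are the no-slip vortex with stream function $(\sin\pi x\sin\pi y)^2$ and the test field of [3], for which $\zeta=x+2y$.

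If a smooth function $w$ of $\zeta$ is supported on a family of closed streamlines, then $u=w$ solves (2.1) with $f=-\varepsilon\Delta w$. Thus the solution operator has norm of order $1/\varepsilon$ in $L^2(\Omega)$.

## 3 Definitions and preliminaries

### 3.1 Virtual Element spaces

Let $\Omega_h$ be a polygonal mesh of $\Omega$, with $h=\max_E h_E\le1/2$.

**(A1) Mesh assumption.** There is $c_0>0$ such that every $E\in\Omega_h$ is star-shaped with respect to a ball $B_E$ of radius at least $c_0h$, and every edge has length at least $c_0h$.

Let $V_h(E)$ be the enhanced virtual space of order $k\ge1$ [1]. Let $\overline V_h\subset H^1(\Omega)$ be the corresponding global space, and set $V_h=\overline V_h\cap V$ and $N=\dim\overline V_h\simeq h^{-2}$. The degrees of freedom (DoFs) $v_i$ are the values at the vertices, the values at $k-1$ Gauss–Lobatto points per edge, and the scaled moments up to degree $k-2$. We add constants to the scaled monomials so that each has mean value one. Then all DoFs of the function $1$ are equal to $1$.

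We use the norm equivalence and the inverse estimate of [9]:
$$
\|v\|_{0,E}^2\simeq h^2\sum_{i\in E}v_i^2,\qquad |v|_{1,E}\lesssim h^{-1}\|v\|_{0,E}\qquad\forall v\in V_h(E),
\tag{3.1}
$$
where $i\in E$ runs over the DoFs of $E$. Subtracting a constant gives $|v|_{1,E}\lesssim\max_{i,i'\in E}|v_i-v_{i'}|$.

To each DoF $i$ we attach a point $x_i$ of an element carrying it, in such a way that $|x_i-x_{i'}|\ge h_0$ for $i\neq i'$, with $h_0\simeq h$ and $h_0\le h$. For instance, the points can be placed inside the balls $B_E$.

### 3.2 Virtual Element SUPG problem

On an element $E$, let $\Pi^0$ and $\Pi^\nabla$ be the $L^2$ and $H^1$-seminorm projections onto $\mathbb P_k(E)$, and let $\boldsymbol\Pi$ be the $L^2$ projection onto $[\mathbb P_{k-1}(E)]^2$. Let $S^E(u,v)$ be a symmetric bilinear form of $u-\Pi^\nabla u$ and $v-\Pi^\nabla v$, with $S^E(v,v)\simeq|v-\Pi^\nabla v|_{1,E}^2$. Set $\beta_E=\|\boldsymbol\beta\|_{L^\infty(E)}$ and $\nu_E=\varepsilon+h\beta_E$.

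The fully robust scheme of [3] is built from
$$
\begin{aligned}
a_h^E(u,v)&=(\boldsymbol\Pi\nabla u,\boldsymbol\Pi\nabla v)_E+S^E(u,v),\\
b_h^E(u,v)&=(\boldsymbol\beta\cdot\nabla\Pi^0u,\Pi^0v)_E+\int_{\partial E}(\boldsymbol\beta\cdot\boldsymbol n^E)(u-\Pi^0u)\,v\,{\rm d}s,\\
s_h^E(u,v)&=\tau_E(\boldsymbol\beta\cdot\boldsymbol\Pi\nabla u-\varepsilon\operatorname{div}\boldsymbol\Pi\nabla u,\ \boldsymbol\beta\cdot\boldsymbol\Pi\nabla v)_E+\tau_E\beta_E^2S^E(u,v),\\
\mathcal A^E(u,v)&=\varepsilon a_h^E(u,v)+\tfrac12\big(b_h^E(u,v)-b_h^E(v,u)\big)+s_h^E(u,v).
\end{aligned}
$$
The parameter has the usual size $\tau_E\simeq h^2/\nu_E$ and satisfies $\varepsilon\gamma_E\tau_E\le h_E^2$. Here $\gamma_E$ is the best constant in $\|\operatorname{div}\boldsymbol p\|_{0,E}^2\le\gamma_Eh_E^{-2}\|\boldsymbol p\|_{0,E}^2$ on $[\mathbb P_{k-1}(E)]^2$.

With $\mathcal A=\sum_E\mathcal A^E$ and $\mathcal F(v)=\sum_E(f,\Pi^0v+\tau_E\boldsymbol\beta\cdot\boldsymbol\Pi\nabla v)_E$, the problem to be solved is
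$$
\text{find }u_h\in V_h\text{ such that}\quad\mathcal A(u_h,v)=\mathcal F(v)\quad\forall v\in V_h .
\tag{3.2}
$$
The SUPG norm is defined by $\|v\|_{\rm supg}^2=\sum_E\|v\|_{{\rm supg},E}^2$, where
$$
\|v\|_{{\rm supg},E}^2=\varepsilon|v|_{1,E}^2+\tau_E\|\boldsymbol\beta\cdot\boldsymbol\Pi\nabla v\|_{0,E}^2+\tau_E\beta_E^2|v-\Pi^\nabla v|_{1,E}^2 .
$$
By [3, Proposition 5.1], $\mathcal A^E(v,v)\gtrsim\|v\|^2_{{\rm supg},E}$ on $V_h(E)$.

**Lemma 3.1 (Structure of the scheme).** *There are bilinear forms $R^E$ on $V_h(E)$ such that $\mathcal A=b+\sum_ER^E$ on $V_h\times V_h$ and, for $u,v\in V_h(E)$,*
$$
R^E(v,v)\gtrsim\|v\|_{{\rm supg},E}^2,\qquad|R^E(u,v)|\lesssim\|u\|_{{\rm supg},E}\|v\|_{{\rm supg},E},
\tag{3.3}
$$
$$
\varepsilon|v|_{1,E}^2+h^2\nu_E^{-1}\|\boldsymbol\beta\cdot\nabla v\|_{0,E}^2\lesssim\|v\|_{{\rm supg},E}^2\lesssim\nu_E|v|_{1,E}^2 .
\tag{3.4}
$$

*Proof.* Bound (3.4) follows from $\varepsilon+\tau_E\beta_E^2\simeq\nu_E$ and $\|(I-\boldsymbol\Pi)\nabla v\|_{0,E}\le|v-\Pi^\nabla v|_{1,E}$.

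Let $b^E$ be the restriction of $b$ to $E$, and let $R^E$ be $\mathcal A^E$ minus the skew-symmetric part of $b^E$. Then $\mathcal A=b+\sum_ER^E$ on $V_h$, and $R^E(v,v)=\mathcal A^E(v,v)$. The forms $\varepsilon a_h^E$ and $s_h^E$ satisfy the continuity bound in (3.3), by the Cauchy–Schwarz inequality and $\varepsilon\gamma_E\tau_E\le h_E^2$. It remains to bound $b_h^E-b^E$.

Write $u'=u-\Pi^0u$ and $v'=v-\Pi^0v$. The boundary term of $b_h^E$ equals $b^E(u',v)+b^E(v,u')$, hence
$$
b_h^E(u,v)-b^E(u,v)=b^E(v,u')-b^E(u,v')+b^E(u',v').
$$
The Poincaré inequality gives
$$
\|u'\|_{0,E}\lesssim h|u-\Pi^\nabla u|_{1,E}\lesssim h\nu_E^{-1/2}\|u\|_{{\rm supg},E},
$$
and likewise for $v'$. The first two terms are now bounded by (3.4), and the third by (3.1) and $h\beta_E\le\nu_E$. ∎

**Remark 3.1.** From now on we use only (3.1) and Lemma 3.1. Both hold for the classical SUPG method with Lagrange elements, so all results apply to it as well.

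### 3.3 The local diffusive length

Define
$$
\sigma(s)=\frac{\varepsilon}{d(s)+\sqrt\varepsilon},\qquad H=\frac{\sigma(\zeta)}{|\nabla\zeta|+\sqrt{\sigma(\zeta)}},\qquad\overline H=H+h .
$$
Note that $|\sigma'|\le1$. Away from the zeros of $\boldsymbol\beta$ we have $H\simeq\varepsilon/|\boldsymbol\beta|$, the length at which convection and diffusion balance.

A positive function $g$ is called *slowly varying* if, for every $C$, the condition $|x-y|\le Cg(x)$ implies $g(y)\simeq g(x)$, with constants depending on $C$.

**Lemma 3.2.** *We have $H\le\varepsilon^{1/4}\le1$ and $|\boldsymbol\beta|H\lesssim\varepsilon$. For every $t>0$, the functions $g=\min\{H,t\}$ and $g+h$ are slowly varying, uniformly in $t$.*

*Proof.* The first two claims follow from $H\le\sqrt{\sigma(\zeta)}$, $\sigma\le\sqrt\varepsilon$ and $\sigma d\le\varepsilon$.

Let $|x-y|\lesssim H(x)$. Then
$$
|\zeta(y)-\zeta(x)|\lesssim H(x)\big(|\nabla\zeta(x)|+H(x)\big)\le\sigma(\zeta(x))\le\sqrt\varepsilon .
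$$
Since $d$ is 1-Lipschitz, $\sigma(\zeta(y))\simeq\sigma(\zeta(x))$. Moreover $|\nabla\zeta(y)-\nabla\zeta(x)|\lesssim\sqrt{\sigma(\zeta(x))}$. Hence $H(y)\simeq H(x)$, and $g$ is slowly varying.

Finally, let $|x-y|\lesssim g(x)+h$. If $g(x),g(y)\le h$, there is nothing to prove. Otherwise $|x-y|\lesssim\max\{g(x),g(y)\}$, and so $g(x)\simeq g(y)$. ∎

## 4 Construction of the solver

The solver has two parts. A multilevel smoother treats the scales below $H$. An approximate factorization treats a coarse space of local resolution $\overline H$, which coincides with $V_h$ wherever convection dominates at the mesh scale.

### 4.1 Coarse space

Set $J=\lceil\log_2(1/h_0)\rceil\simeq\log N$ and, for $0\le j\le J$,
$$
g_j=\min\{H,2^jh_0\},\qquad\overline g_j=g_j+h .
$$
Thus $g_J=H$. Let $X_j$ be a maximal set of DoFs of $\overline V_h$ such that $|x_p-x_q|\ge\max\{g_j(x_p),g_j(x_q)\}$ for distinct $p,q\in X_j$. For $p\in X_j$ put
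$$
\omega_p^j(x)=\Big(\min_{q\in X_j}|x-x_q|+\tfrac14g_j(x_p)-|x-x_p|\Big)_+ ,
$$
and let $\chi_p^j\in\overline V_h$ be the function whose $i$-th DoF is $\omega_p^j(x_i)/\sum_{q\in X_j}\omega_q^j(x_i)$. These functions have nonnegative DoFs and sum to one over $p$.

**Lemma 4.1 (Partitions of unity).**

1. *The $i$-th DoF of $\chi_p^j$ vanishes unless $|x_i-x_p|\lesssim g_j(x_p)$. It equals $1$ on the set $I_p^j=\{i:|x_i-x_p|\le g_j(x_p)/4\}$, and $\#I_p^j\simeq(\overline g_j(x_p)/h)^2$.*
2. *For fixed $C$ and $j$, the discs $B(x_p,C\overline g_j(x_p))$, $p\in X_j$, have bounded overlap. Two DoFs of $\chi_p^j$ on one element differ by $O(h/\overline g_j(x_p))$.*
3. *There is $c_1>0$ with the following property. If $j=0$ or $H(x_p)\le c_1h$, then $p\in X_j$ and $\chi_p^j$ is the canonical basis function of the DoF $p$.*

*Proof.* We omit the index $j$.

(1) Maximality and slow variation give $\min_q|x_i-x_q|\lesssim g(x_i)$ for every $i$. So $\omega_p(x_i)>0$ implies $|x_i-x_p|\lesssim\max\{g(x_i),g(x_p)\}$, and therefore $g(x_i)\simeq g(x_p)$. This proves the statement on the support. Taking the nearest $q$, it also gives $\sum_q\omega_q(x_i)\gtrsim g(x_i)$.

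Let $i\in I_p$, $q\ne p$ and $t=\max\{g(x_p),g(x_q)\}$. Then $|x_i-x_q|\ge3t/4$, while the first two terms in $\omega_q(x_i)$ add up to at most $t/2$. Hence $\omega_q(x_i)=0$. The size of $I_p$ follows from $p\in I_p$, (A1) and the Lipschitz regularity of $\Omega$.

(2) The points $x_p$ are at mutual distance $\gtrsim\overline g(x_p)$, which gives the bounded overlap. Each $\omega_p$ is 2-Lipschitz, so the DoF differences are $O(\min\{1,h/g(x_p)\})$.

(3) For $j=0$ we have $g\le h_0$, so every DoF belongs to $X_0$, and we apply (1). If $H(x_p)\le c_1h$ with $c_1$ small, then both $\min_q|x_p-x_q|$ and the radius in (1) are smaller than $h_0$. ∎

We call $p\in X_j$ *free* if $\chi_p^j\in V_h$. Let $X$ be the set of free elements of $X_J$, called *nodes*, and write $\chi_p=\chi_p^J$ and $\overline H_p=\overline H(x_p)$. The coarse space and the coarse matrix are
$$
V_H=\operatorname{span}\{\chi_p:p\in X\},\qquad\mathsf A_{pq}=\mathcal A(\chi_q,\chi_p).
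$$
Lemma 4.1 and (3.1) give
$$
\|\chi_p\|_{0,E}\lesssim h,\qquad|\chi_p|_{1,E}\lesssim h/\overline H_p,\qquad\Big\|\sum_pc_p\chi_p\Big\|_0^2\simeq\sum_p\overline H_p^2c_p^2 .
\tag{4.1}
$$

Two nodes are *neighbours* if their basis functions are both nonzero on some element. Fix a constant $\kappa\ge1$ such that the disc $U_p=B(x_p,\kappa\overline H_p)$ contains the elements supporting $\chi_p$ and the points $x_q$ of all neighbours $q$ of $p$.

By (4.1), Lemma 3.1 and the Poincaré inequality,
$$
\|\mathsf A\|\lesssim1,\qquad\Big\|\sum_pc_p\chi_p\Big\|_{\rm supg}\lesssim|c|,\qquad c^T\mathsf Ac\ge K^{-1}|c|^2,\qquad K:=\frac{C_K}{\varepsilon h^2},
\tag{4.2}
$$
where $C_K$ is a large constant. We may assume $N,J\le K$. The lower bound in (4.2) passes to principal submatrices and to their Schur complements. All these matrices therefore have norm $O(K)$ and an inverse of norm at most $K$.

### 4.2 Truncated nested dissection

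**Diamonds.** Let $L\ge1$ be a Lipschitz constant of $\nabla\zeta$, and let $C_*$ be a large constant. A node $p$ is *regular* if $|\nabla\zeta(x_p)|\ge C_*\overline H_p$. We visit the regular nodes in order of decreasing $|\nabla\zeta|$. Whenever $x_p$ lies in none of the squares $P_1,\dots,P_{m-1}$ built so far, we set
$$
y_m=x_p,\qquad\rho_m=|\nabla\zeta(y_m)|,\qquad r_m=\frac{\rho_m}{40L},\qquad\boldsymbol e_m=\frac{\mathbf{curl}\,\zeta(y_m)}{\rho_m}.
$$
The *diamond* $P_m$ is the closed square with centre $y_m$ and diagonals of length $2r_m$, one of which is parallel to $\boldsymbol e_m$.

On $B_m=B(y_m,4r_m)$ we have $|\nabla\zeta-\nabla\zeta(y_m)|\le\rho_m/10$. Hence, for a unit vector $\boldsymbol t$ parallel to a side of $P_m$,
$$
\mathbf{curl}\,\zeta\cdot\boldsymbol e_m\ge\rho_m/2,\qquad|\nabla\zeta\cdot\boldsymbol t|\ge\rho_m/2\qquad\text{on }B_m .
\tag{4.3}
$$
The *crosswind coordinate* of $P_m$ is the following increasing function of $\zeta$, which is available in closed form:
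$$
\xi_m(x)=\int_0^{\zeta(x)}\frac{{\rm d}s}{\sigma(s)+\rho_mh}.
$$

**Lemma 4.2 (Diamonds).** *If $C_*$ is large enough, the following statements hold.*

1. *There are $O(J)$ diamonds, and $\sum_m\rho_m^{1/2}\lesssim1$. Each diamond meets $O(1)$ others, all of comparable size.*
2. *Only $O(1)$ nodes lie in no diamond.*
3. *On $B_m$ we have $\kappa\overline H\le r_m$, $\ \overline H\simeq h+\sigma(\zeta)/\rho_m$, $\ |\nabla\xi_m|\simeq1/\overline H$ and $\boldsymbol\beta\cdot\nabla\xi_m=0$. There is a constant $\kappa'$ such that, if $x_p\in P_m$, then $U_p\subset B_m$ and the oscillation of $\xi_m$ on $U_p$ is less than $\kappa'$.*

*Proof.* (1) The centres with $\rho_m\in[t,2t]$ are at mutual distance $\gtrsim t$. By (A0) they lie in $O(1)$ discs of radius $t$, so there are $O(1)$ of them. Moreover $h\lesssim\rho_m\lesssim1$, and $|\nabla\zeta|\simeq\rho_m$ on $P_m$. The claims follow.

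(2) Such a node is not regular, so $\min\{1,\operatorname{dist}(x_p,Z)\}\lesssim\overline H_p$. Either $\overline H_p\simeq1$, or there is $z\in Z$ with $|x_p-z|\lesssim\overline H_p\simeq\overline H(z)$. Since nodes are at mutual distance $\gtrsim\overline H_p$, there are $O(1)$ of each kind.

(3) If $\kappa\overline H(y)>r_m$ for some $y\in B_m$, slow variation gives $\overline H(y_m)\gtrsim\rho_m$. This is impossible for large $C_*$. In particular $H<|\nabla\zeta|/2$ on $B_m$, which forces $\sqrt{\sigma(\zeta)}\le|\nabla\zeta|$ and so $H\simeq\sigma(\zeta)/\rho_m$. The remaining claims follow from the definition of $\xi_m$ and slow variation. ∎

**Clusters.** Each node lying in a diamond is assigned to the first diamond that contains it. We divide each $P_m$ recursively into four congruent squares, until the side lies in $[h,2h)$. Points on common sides are assigned to one of the squares.

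For a square $P$ in the tree of $P_m$, let $n_P\ge1$ be its side divided by $h$. Let $\mathcal C(P)$ be the set of nodes assigned to $P_m$ that lie in $P$. We split it as $\mathcal C(P)=\mathcal D(P)\cup\mathcal B(P)$, where $\mathcal D(P)$ consists of the nodes whose neighbours all belong to $\mathcal C(P)$, and $\mathcal B(P)$ of the others.

Given a parameter $\Lambda\ge1$ and a large constant $C_W\ge\kappa'$, we define the bandwidth
$$
W_P=C_W\sqrt{\Lambda n_P}.
$$

**Elimination.** We process each tree from the leaves to the root.

1. If $P$ is a leaf, the frontal matrix $\widetilde{\mathsf T}(P)$ is the restriction of $\mathsf A$ to $\mathcal C(P)$. Otherwise it is indexed by $\bigcup\mathcal B(P')$, where $P'$ runs over the children of $P$. Its diagonal blocks are the matrices $\widetilde{\mathsf S}(P')$, and its entries between different children are those of $\mathsf A$.
2. The matrix $\widetilde{\mathsf S}(P)$ is the Schur complement of $\widetilde{\mathsf T}(P)$ onto $\mathcal B(P)$, with all entries $(p,q)$ such that $|\xi_m(x_p)-\xi_m(x_q)|>W_P$ replaced by zero. Only the retained entries are computed.
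3. The remaining unknowns are the sets $\mathcal B(P_m)$ and the nodes outside the diamonds. Their matrix is assembled as in step 1. It is factorized by exact Gaussian elimination, in order of increasing $\zeta(x_p)$.

We denote by $\mathsf T(P)$ and $\mathsf S(P)$ the matrices obtained when nothing is discarded. Thus $\mathsf S(P)$ is the Schur complement onto $\mathcal B(P)$ of the restriction of $\mathsf A$ to $\mathcal C(P)$.

Let $\mathsf E(P)$ be the change made by the truncation in step 2. It is supported on $\mathcal B(P)\times\mathcal B(P)$, and none of these indices has been eliminated yet. Therefore the procedure is an exact block factorization of
$$
\widetilde{\mathsf A}=\mathsf A+\sum_P\mathsf E(P).
\tag{4.4}
$$

### 4.3 The iteration

Let $\mathcal I$ be the set of triples $\iota=(j,p,q)$, with $0\le j<J$, $p\in X_j$ and $q\in X_{j+1}$, such that:

- $H(x_p)>c_1h$;
- at least one of $p,q$ is free;
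- the function $\varphi_\iota$, whose DoFs are the products of those of $\chi_p^j$ and $\chi_q^{j+1}$, is nonzero.

Then $\varphi_\iota\in V_h$. Given a small constant $\theta>0$ and $u^0=0$, we iterate
$$
\begin{aligned}
u^{n+1/2}&=u^n+\frac{\theta}{J\varepsilon}\sum_{\iota\in\mathcal I}\big(\mathcal F(\varphi_\iota)-\mathcal A(u^n,\varphi_\iota)\big)\varphi_\iota,\\
u^{n+1}&=u^{n+1/2}+\sum_{p\in X}c_p\chi_p,\qquad(\widetilde{\mathsf A}c)_p=\mathcal F(\chi_p)-\mathcal A(u^{n+1/2},\chi_p).
\end{aligned}
\tag{4.5}
$$

## 5 Theoretical analysis

### 5.1 Crosswind decay

**Lemma 5.1 (Weighted coercivity).** *Let $\Sigma\subset X$, let $\phi$ be a Lipschitz function, and let $\beta_*,h_*,\Gamma>0$. Assume that on $\bigcup_{p\in\Sigma}U_p$*
$$
|\boldsymbol\beta|\lesssim\beta_*,\qquad\overline H\simeq h_*,\qquad\varepsilon\lesssim\beta_*h_*,\qquad|\nabla\phi|\le\Gamma\lesssim1/h_* .
$$
*Then, for $c\in\mathbb R^\Sigma$ and $v=\sum_pc_p\chi_p$,*
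$$
\sum_{p,q\in\Sigma}e^{\phi(x_p)-\phi(x_q)}\mathsf A_{pq}c_pc_q\ \ge\ -\int_\Omega(\boldsymbol\beta\cdot\nabla\phi)\,v^2-C\beta_*h_*\Gamma^2\|v\|_0^2 .
$$

*Proof.* The left-hand side is $\mathcal A(v^-,v^+)$, where $v^\pm=\sum_pe^{\pm\phi(x_p)}c_p\chi_p$.

For an element $E$ in the support of $v$, let $\phi_E$ be a value of $\phi$ on $E$. Let $m_E^2=h^2\sum c_p^2$, where the sum runs over the $O(1)$ nodes with $\chi_p|_E\neq0$. By (4.1),
$$
\|v\|_{0,E}+h_*|v|_{1,E}\lesssim m_E,\qquad\sum_Em_E^2\lesssim\|v\|_0^2 .
$$
Define $z^\pm=e^{\mp\phi_E}v^\pm-v\in V_h(E)$ and $y^\pm=e^{\mp\phi}v^\pm-v\in V$. On $E$,
$$
z^\pm=\sum_p\big(e^{\pm(\phi(x_p)-\phi_E)}-1\big)c_p\chi_p,\qquad y^\pm=e^{\mp(\phi-\phi_E)}(v+z^\pm)-v .
$$
All exponents are $O(\Gamma h_*)$, so (4.1) yields
$$
\|z^\pm\|_{0,E}+\|y^\pm\|_{0,E}\lesssim\Gamma h_*m_E,\qquad|z^\pm|_{1,E}+|y^\pm|_{1,E}\lesssim\Gamma m_E .
\tag{5.1}
$$

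Put $\nu_*=\beta_*h_*$, so that $\nu_E\lesssim\nu_*$. We estimate the two parts of $\mathcal A$ given by Lemma 3.1.

• *The forms $R^E$.* We have $R^E(v^-,v^+)=R^E(v+z^-,v+z^+)$. By (3.3), (3.4), (5.1) and Young's inequality, there is $c_2>0$ such that
$$
R^E(v^-,v^+)\ge c_2\|v\|_{{\rm supg},E}^2-C\nu_*\Gamma^2m_E^2 .
$$

• *The form $b$.* Since $v^\pm=e^{\pm\phi}(v+y^\pm)$ and $b$ is skew-symmetric on $V$,
$$
b(v^-,v^+)=b(v,y^+-y^-)+b(y^-,y^+)-\int_\Omega(\boldsymbol\beta\cdot\nabla\phi)(v+y^-)(v+y^+).
$$
By (5.1), the last two terms equal $-\int_\Omega(\boldsymbol\beta\cdot\nabla\phi)v^2$ up to $O(\nu_*\Gamma^2\sum_Em_E^2)$. For the first term, $|\boldsymbol\beta|H\lesssim\varepsilon$ and (3.4) give
$$
h_*\|\boldsymbol\beta\cdot\nabla v\|_{0,E}\lesssim h\|\boldsymbol\beta\cdot\nabla v\|_{0,E}+\varepsilon|v|_{1,E}\lesssim\nu_*^{1/2}\|v\|_{{\rm supg},E}.
$$
Hence
$$
|b(v,y^+-y^-)|\le c_2\|v\|_{\rm supg}^2+C\nu_*\Gamma^2\sum_Em_E^2 .
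$$

Adding the two contributions proves the lemma. ∎

**Proposition 5.1 (Decay of the Schur complements).** *If $C_W$ and $C_K$ are large enough, then for every square $P$ in the tree of $P_m$ and all $p,q\in\mathcal B(P)$,*
$$
|\xi_m(x_p)-\xi_m(x_q)|>W_P\quad\Longrightarrow\quad|\mathsf S(P)_{pq}|\le K^Ce^{-\Lambda},
$$
*where $C$ is an absolute constant.*

*Proof.* We omit the subscripts $m$ and $P$. The oscillation of $\xi$ on $P$ is $O(n)$. If $n<\Lambda$, it is therefore at most $W$, and there is nothing to prove. Assume $n\ge\Lambda$.

• *A strip where the speed is almost constant.* The function $d$ is piecewise affine with $O(1)$ pieces, and on each piece either its slope is $\pm1$ or $d\equiv1$. Hence the interval between $\zeta(x_q)$ and $\zeta(x_p)$ contains a subinterval of $\xi$-length $\gtrsim W$ on which $d$ is affine. Let $I$ be the half of this subinterval on which $d$ is larger (either half if $d\equiv1$), and let $d_0=\max_Id$.

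The density $1/(\sigma+\rho h)$ increases with $d$, so $I$ still has $\xi$-length $\gtrsim W$. Also $d_0/2\le d\le d_0$ on $I$. We claim that $d_0\ge\sqrt\varepsilon$. This is clear if $d\equiv1$. Otherwise $|I|\le d_0/2$, and $d_0<\sqrt\varepsilon$ would make the $\xi$-length of $I$ smaller than $1$, which is impossible for large $C_W$.

Set $\beta_*=\rho d_0$ and $h_*=h+\varepsilon/\beta_*$. By (4.3) and Lemma 4.2, on the strip $\{x\in B_m:\zeta(x)\in I\}$ we have
$$
\varsigma\,\boldsymbol\beta\cdot\boldsymbol e\simeq|\boldsymbol\beta|\simeq\beta_*,\qquad\overline H\simeq h_*,\qquad\varepsilon\le\beta_*h_*,\qquad|\nabla\xi|\lesssim1/h_*,
$$
where $\varsigma=\pm1$ is the sign of $\lambda$ on $I$.

Write the $\xi$-range of $I$ as $[\xi_1-\kappa',\xi_2+\kappa']$, and put
$$
\mathcal D=\mathcal D(P),\qquad\Sigma=\{i\in\mathcal D:\xi_1\le\xi(x_i)\le\xi_2\}.
$$
The discs $U_i$, $i\in\Sigma$, lie in the strip.

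• *Decay in the strip.* For a constant $C_1\ge2$, let
$$
t=C_1^{-1}\sqrt{\Lambda/n},\qquad\mu=C_1t^2/h_*,\qquad\phi=\pm t\,\xi-\varsigma\mu\,\boldsymbol e\cdot x .
$$
Since $t\le1/C_1$, we have $\mu\le t/h_*$. So Lemma 5.1 applies with $\Gamma\simeq t/h_*$, and its constants do not depend on $C_1$.

Because $\boldsymbol\beta\cdot\nabla\xi=0$, we have $-\boldsymbol\beta\cdot\nabla\phi\gtrsim\mu\beta_*$. On the other hand, $\beta_*h_*\Gamma^2\lesssim\mu\beta_*/C_1$. We fix $C_1$ so large that the first term dominates. By (4.1), the quadratic form in Lemma 5.1 is then bounded below by a constant times
$$
\mu\beta_*h_*^2|c|^2\gtrsim t^2\varepsilon|c|^2\gtrsim h\varepsilon|c|^2 ,
$$
and hence by $K^{-1}|c|^2$.

The conjugated matrix thus has an inverse of norm at most $K$, that is,
$$
|(\mathsf A_{\Sigma\Sigma}^{-1})_{ii'}|\le Ke^{\phi(x_{i'})-\phi(x_i)}.
$$
The oscillation of $\mu\,\boldsymbol e\cdot x$ on $P$ is at most $\sqrt2\,\mu nh\le\sqrt2\,\Lambda/C_1\le\Lambda$. Using both signs in $\phi$, we obtain
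$$
|(\mathsf A_{\Sigma\Sigma}^{-1})_{ii'}|\le K\exp\big(\Lambda-t|\xi(x_i)-\xi(x_{i'})|\big).
\tag{5.2}
$$

• *The strip shields $p$ from $q$.* The nodes $p$ and $q$ are not neighbours, so
$$
\mathsf S(P)_{pq}=-\mathsf A_{p\mathcal D}z,\qquad z=\mathsf A_{\mathcal D\mathcal D}^{-1}\mathsf A_{\mathcal Dq},\qquad|z|\lesssim K .
$$
The node $q$ has no neighbour in $\Sigma$, hence
$$
\mathsf A_{\Sigma\Sigma}z_\Sigma=-\mathsf A_{\Sigma,\mathcal D\setminus\Sigma}\,z_{\mathcal D\setminus\Sigma}.
$$
The right-hand side is supported on nodes whose coordinate $\xi$ is within $\kappa'$ of $\xi_1$ or $\xi_2$.

Let $\xi_0=(\xi_1+\xi_2)/2$. For large $C_W$, the nodes with $|\xi(x_i)-\xi_0|\le\kappa'$ are at $\xi$-distance $\gtrsim W$ from that support. Since $tW=C_W\Lambda/C_1$, we may choose $C_W$ so that $t$ times this distance is at least $2\Lambda$. Then (5.2) gives $|z_i|\le K^Ce^{-\Lambda}$ at all these nodes.

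Finally, let $\mathcal D^+$ be the set of nodes of $\mathcal D$ lying on the same side of the level $\xi_0$ as $p$. Then
$$
\mathsf A_{\mathcal D^+\mathcal D^+}z_{\mathcal D^+}=-\mathsf A_{\mathcal D^+,\mathcal D\setminus\mathcal D^+}\,z_{\mathcal D\setminus\mathcal D^+},
$$
and the right-hand side involves only the values $z_i$ just estimated. By (4.2), $|z_{\mathcal D^+}|\le K^Ce^{-\Lambda}$, with a larger $C$. All neighbours of $p$ in $\mathcal D$ belong to $\mathcal D^+$, and the claim follows. ∎

### 5.2 Accuracy and cost of the factorization

**Lemma 5.2 (Transversality).** *Let $P$ be a square in the tree of $P_m$. Every interval of length one contains $\xi_m(x_p)$ for only $O(1)$ nodes $p\in\mathcal B(P)$. In particular $\#\mathcal B(P)\lesssim n_P$.*

*Proof.* A node $p\in\mathcal B(P)$ has a neighbour $q\notin\mathcal C(P)$. Either $x_q\notin P$, or $x_q\in P$ lies in an earlier diamond, which does not contain $x_p$. In both cases the segment $[x_p,x_q]\subset U_p$ meets a side of $P$ or a side of a diamond intersecting $P_m$. By Lemma 4.2 there are $O(1)$ such sides. By (4.3), along the part of each side lying in $B_m$, the function $\xi_m$ is monotone with derivative of modulus $\simeq1/\overline H$.

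Let $I$ be a unit interval and let $I'$ be its $\kappa'$-neighbourhood. The derivative of $\log(\sigma+\rho_mh)$ with respect to $\xi_m$ is $\sigma'$, which is bounded by one. Hence $\overline H$ is comparable to a single number $h_*$ on $\{x\in B_m:\xi_m(x)\in I'\}$, and each side meets this set in a segment of length $O(h_*)$.

The nodes to be counted lie within distance $O(h_*)$ of these segments, and they are at mutual distance $\gtrsim h_*$. So there are $O(1)$ of them. The last claim follows because the oscillation of $\xi_m$ on $P$ is $O(n_P)$. ∎

**Proposition 5.2 (Approximate factorization).** *Let $0<\eta\le1/(2K)$ and $\Lambda=C_\Lambda J\log K+\log(1/\eta)$, with $C_\Lambda$ large enough. Then the elimination of Section 4.2 does not break down, and*
$$
\|\widetilde{\mathsf A}-\mathsf A\|\le\eta .
$$
*It takes $O(\Lambda N\log N)$ operations. The factors have $O(N\log N)$ entries, and a system with matrix $\widetilde{\mathsf A}$ is solved in $O(N\log N)$ operations.*

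*Proof.* • *Accuracy.* Let $\delta_P=\|\widetilde{\mathsf S}(P)-\mathsf S(P)\|$. Let $\delta'_P$ be the maximum of $\delta_{P'}$ over the children of $P$, with $\delta_P'=0$ for a leaf. The difference $\widetilde{\mathsf T}(P)-\mathsf T(P)$ is block diagonal and has norm $\delta'_P$.

Suppose that $\delta'_P\le1/(2K)$. By (4.2), the symmetric part of $\widetilde{\mathsf T}(P)$ is at least $1/(2K)$, so all pivot blocks are invertible. By the identity $\mathsf M^{-1}-\mathsf N^{-1}=\mathsf M^{-1}(\mathsf N-\mathsf M)\mathsf N^{-1}$, the Schur complements of $\widetilde{\mathsf T}(P)$ and $\mathsf T(P)$ differ by at most $K^C\delta'_P$. Setting entries to zero increases a spectral norm by at most the order of the matrix, which is at most $K$. With Proposition 5.1 we obtain, for a larger absolute constant $C$,
$$
\delta_P+\|\mathsf E(P)\|\le K^C(\delta'_P+e^{-\Lambda}).
$$

The trees have depth $O(J)$ and contain $O(N)$ squares in total. By induction, every $\delta_P$ and the sum $\sum_P\|\mathsf E(P)\|$ are at most $K^{C'J}e^{-\Lambda}\le\eta$. This justifies the assumption on $\delta_P'$ and, by (4.4), proves the error bound. The matrix in step 3 has positive definite symmetric part for the same reason.

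• *Cost of one square.* Leaves contain $O(1)$ nodes. For any other square $P$, group the indices of $\widetilde{\mathsf T}(P)$ into consecutive $\xi_m$-intervals of length $W_P$. Since $W_{P'}\le W_P$ and $\kappa'\le W_P$, the matrix is block tridiagonal. By Lemma 5.2, its order is $O(n_P)$ and its blocks have size $O(W_P)$.

Let $\mathsf M$ be the principal submatrix corresponding to the indices to be eliminated. The retained entries of the Schur complement involve only those blocks of $\mathsf M^{-1}$ that are at most three places from the diagonal. To obtain them, run block elimination on $\mathsf M$ once forwards and once backwards. The resulting pivots give the Schur complement of $\mathsf M$ onto any four consecutive blocks, and its inverse is the corresponding principal submatrix of $\mathsf M^{-1}$. The total work is
$$
O(n_PW_P^2)=O(\Lambda n_P^2).
$$
Storing and applying these factors costs $O(n_P^2)$.

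On one level of the tree of $P_m$ we have $\sum_Pn_P^2\lesssim\rho_m^2/h^2$. We sum over the $O(J)$ levels and use $\sum_m\rho_m^2\lesssim1$. This gives $O(\Lambda JN)$ for the factorization, and $O(JN)$ for storage and substitution.

• *Cost of the last system.* By Lemmas 4.2 and 5.2, its order is $O(1+\sum_m\rho_m/h)=O(h^{-1})$.

When the unknown $i$ is eliminated, a later unknown $p$ can be involved only if it was initially coupled to some $q$ that is not later than $i$. Then $\zeta(x_q)\le\zeta(x_i)\le\zeta(x_p)$. If $p\in\mathcal B(P_m)$, the coupling implies $|\xi_m(x_p)-\xi_m(x_q)|\le W_{P_m}$, and hence $|\xi_m(x_p)-\xi_m(x_i)|\le W_{P_m}$. By Lemma 5.2, the number of unknowns involved is therefore at most a constant times
$$
1+\sum_mW_{P_m}\lesssim\sqrt{\Lambda/h}\,\Big(1+\sum_m\rho_m^{1/2}\Big)\lesssim\sqrt{\Lambda/h}.
$$
The elimination costs $O(h^{-1}\cdot\Lambda/h)=O(\Lambda N)$, and its factors have $O(h^{-2})$ entries.

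Building the clusters and sorting the indices costs $O(N\log^2N)$, which is within the stated bound. ∎

**Remark 5.1.** The recirculation is resolved in step 3, by exact elimination. The slow modes of Remark 2.1 affect only the number $K$, which enters the cost through its logarithm. No description of the discrete slow modes, which depend on the mesh, is needed.

### 5.3 Convergence of the iteration

For $c\in\mathbb R^{\mathcal I}$ and $v\in V_h$, define
$$
\Phi c=\varepsilon^{-1/2}\sum_\iota c_\iota\varphi_\iota,\qquad\mathbf r(v)_\iota=\varepsilon^{-1/2}\mathcal A(v,\varphi_\iota).
$$
Thus $\mathbf r(v)\cdot c=\mathcal A(v,\Phi c)$.

**Lemma 5.3 (Multilevel splitting).** *For every $v\in V_h$ we have $|\mathbf r(v)|\lesssim J^{1/2}\|v\|_{\rm supg}$. Moreover $v=v_H+\Phi c$ for some $v_H\in V_H$ and some $c$ with $|c|\lesssim J^{1/2}\|v\|_{\rm supg}$.*

*Proof.* Let $\iota=(j,p,q)$. Since $H(x_p)>c_1h$, we have $\overline g_j(x_p)\lesssim H(x_p)$. On the support of $\varphi_\iota$, Lemma 3.2 then gives $|\boldsymbol\beta|\lesssim\varepsilon/H(x_p)$ and $\nu_E\lesssim\varepsilon$. Lemma 4.1 gives $|\varphi_\iota|_1\lesssim1$ and $\|\varphi_\iota\|_0\lesssim H(x_p)$. By Lemma 3.1,
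$$
|\mathcal A(v,\varphi_\iota)|^2\lesssim\varepsilon\sum_{E\subset\operatorname{supp}\varphi_\iota}\|v\|_{{\rm supg},E}^2 .
$$
For each $j$ these supports have bounded overlap, and the first claim follows.

For $p\in X_j$, let $\bar v_p^j$ be the average of the DoFs $v_i$, $i\in I_p^j$, if $p$ is free, and zero otherwise. Put $v^j=\sum_p\bar v_p^j\chi_p^j$. Then $v^0=v$ and $v^J\in V_H$. Since both families are partitions of unity,
$$
v^j-v^{j+1}=\sum_{p\in X_j}\sum_{q\in X_{j+1}}(\bar v_p^j-\bar v_q^{j+1})\,\varphi_{(j,p,q)} .
$$
Terms with $(j,p,q)\notin\mathcal I$ vanish. This is clear if neither index is free, and it follows from Lemma 4.1(3) if $H(x_p)\le c_1h$.

For $(j,p,q)\in\mathcal I$, let $B=B(x_p,C\overline g_j(x_p))$ with $C$ large. Extend $v$ by zero outside $\Omega$, and let $m_B$ be its mean on $B$. If $p$ is free, then (3.1), Lemma 4.1(1) and the Poincaré inequality give
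$$
|\bar v_p^j-m_B|\lesssim\overline g_j(x_p)^{-1}\|v-m_B\|_{0,B}\lesssim|v|_{1,B}.
$$
If $p$ is not free, a fixed fraction of $B$ lies outside $\Omega$, so $|m_B|\lesssim|v|_{1,B}$ and the same bound holds. The argument applies equally to $\bar v_q^{j+1}$.

We take $v_H=v^J$ and $c_\iota=\varepsilon^{1/2}(\bar v_p^j-\bar v_q^{j+1})$. By bounded overlap, $|c|^2\lesssim J\varepsilon|v|_1^2$. ∎

**Proposition 5.3 (Convergence).** *Let $\theta$ be small enough, $C_K$ large enough, and $\|\widetilde{\mathsf A}-\mathsf A\|\le K^{-8}$. Then there is a constant $c_3>0$ such that the iterates (4.5) satisfy*
$$
\|u_h-u^n\|_{\rm supg}\lesssim J^{3/2}(1-c_3J^{-2})^n\|u_h\|_{\rm supg}.
$$

*Proof.* Let $G:V_h\to V_H$ be the Galerkin projection, defined by $\mathcal A(v-Gv,w)=0$ for all $w\in V_H$, and let $Q=I-G$. For $e\in QV_h$ define the norm
$$
[e]=\min\{|c|:Q\Phi c=e\}.
$$
By Lemma 5.3 it is well defined, and $[Qv]\lesssim J^{1/2}\|v\|_{\rm supg}$. If $e=Q\Phi c$, then
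$$
\|e\|_{\rm supg}^2\lesssim\mathcal A(e,e)=\mathcal A(e,\Phi c)=\mathbf r(e)\cdot c .
\tag{5.3}
$$
Hence $\|e\|_{\rm supg}\lesssim J^{1/2}[e]$. The same argument gives $\|\Phi c\|_{\rm supg}\lesssim J^{1/2}|c|$. Therefore the norm $\|v\|_\sharp=[Qv]+\|Gv\|_{\rm supg}$ satisfies
$$
J^{-1/2}\|v\|_{\rm supg}\lesssim\|v\|_\sharp\lesssim J\|v\|_{\rm supg}.
\tag{5.4}
$$

• *Exact coarse solves.* Put $\omega=\theta/J$. With $\mathsf A$ in place of $\widetilde{\mathsf A}$, the error is propagated by $\mathcal Ev=Q(v-\omega\Phi\mathbf r(v))$.

Let $e=Q\Phi c$ with $|c|=[e]$. Then $\mathcal Ee=Q\Phi(c-\omega\mathbf r(e))$. By (5.3) and Lemma 5.3, there is $c_4>0$ such that
$$
[\mathcal Ee]^2\le|c|^2-2c_4\omega\|e\|_{\rm supg}^2+C\omega^2J\|e\|_{\rm supg}^2\le[e]^2-c_4\omega\|e\|_{\rm supg}^2
$$
for small $\theta$. Since $[e]^2\lesssim J\|e\|^2_{\rm supg}$, we obtain $[\mathcal Ee]\le(1-2c_3J^{-2})[e]$ for some constant $0<c_3\le1/4$.

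For $w\in V_H$ and small $\theta$, we have $[\mathcal Ew]\le\omega|\mathbf r(w)|\le\frac12\|w\|_{\rm supg}$. Splitting $v=Qv+Gv$ and using $G\mathcal E=0$, we conclude that
$$
\|\mathcal Ev\|_\sharp\le(1-2c_3J^{-2})\|v\|_\sharp .
$$

• *Inexact coarse solves.* If $Gv$ has coefficient vector $c$, the actual coarse correction $\widetilde Gv$ has coefficient vector $\widetilde{\mathsf A}^{-1}\mathsf Ac$. By (4.2) and (3.3), $\|\widetilde{\mathsf A}^{-1}\|\le2K$ and $|c|\lesssim K^{1/2}\|Gv\|_{\rm supg}$. Hence
$$
\|(G-\widetilde G)v\|_{\rm supg}\lesssim K^{-6}\|Gv\|_{\rm supg}\lesssim K^{-6}J\|v\|_{\rm supg}.
$$
Moreover $\|v-\omega\Phi\mathbf r(v)\|_{\rm supg}\lesssim\|v\|_{\rm supg}$. By (5.4), the actual error propagation operator differs from $\mathcal E$ by $O(J^{5/2}K^{-6})$ in the norm $\|\cdot\|_\sharp$. Since $J\le K$, this is at most $c_3J^{-2}$ for large $C_K$. One more use of (5.4) concludes the proof. ∎

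### 5.4 Complexity estimates

We can now collect the results. The parameters $C_*,C_W,C_K,C_\Lambda,\theta$ of the solver depend only on the quantities listed at the end of Section 1.

**Theorem 5.1.** *Assume (A0) and (A1), and let $0<\varepsilon\le1$. The solver of Section 4 is set up in*
$$
O\big(N\log^2N\,\log(N/\varepsilon)\big)
$$
*operations and uses $O(N\log N)$ storage. For every right-hand side and every $0<\delta\le1/2$, it then returns $\widetilde u_h\in V_h$ with*
$$
\|u_h-\widetilde u_h\|_{\rm supg}\le\delta\,\|u_h\|_{\rm supg}
$$
*in $O\big(N\log^3N\,\log(\delta^{-1}\log N)\big)$ operations.*

*Proof.* The sets $X_j$ are built greedily, with a quadtree for the neighbour searches, in $O(N\log^2N)$ operations. On each level, every DoF lies in the support of $O(1)$ functions $\chi_p^j$ and $\varphi_\iota$. Hence $\mathsf A$ is assembled in $O(N)$ operations, and the first line of (4.5) costs $O(NJ)$.

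We apply Proposition 5.2 with $\eta=K^{-8}$, so that $\Lambda\lesssim\log N\log(N/\varepsilon)$. This gives the setup cost and the storage, and it shows that one iteration costs $O(N\log N)$. By Proposition 5.3, $O(J^2\log(\delta^{-1}\log N))$ iterations suffice. ∎

The logarithm of $\varepsilon$ is needed only if (3.2) is to be solved beyond its discretization error. For $w\in V_h$, define the consistency error
$$
\mathcal R(w)=\sup_{v\in V_h\setminus\{0\}}\frac{|\mathcal F(v)-\mathcal A(w,v)|}{\|v\|_{\rm supg}} .
$$

**Corollary 5.1.** *Assume (A0) and (A1). In $O(N\log^4N)$ operations, uniformly for $0<\varepsilon\le1$, one can compute $\widetilde u_h\in V_h$ such that*
$$
\|w-\widetilde u_h\|_{\rm supg}\lesssim\mathcal R(w)+h^{k+1}|w|_1\qquad\forall w\in V_h .
$$

*Proof.* Let $\varepsilon'=\max\{\varepsilon,h^{2k+2}\}$ and $\mathcal A'=\mathcal A+(\varepsilon'-\varepsilon)\sum_Ea_h^E$. This form satisfies Lemma 3.1 with $\varepsilon'$ in place of $\varepsilon$, for the local seminorms
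$$
\big(\|v\|_{{\rm supg},E}^2+(\varepsilon'-\varepsilon)|v|_{1,E}^2\big)^{1/2}.
$$
Denote the corresponding global norm by $\|\cdot\|'$, and let $u_h'$ solve (3.2) with $\mathcal A'$ in place of $\mathcal A$.

By Remark 3.1, Theorem 5.1 applies to this problem. With $\delta=h^{k+1}$, it yields in $O(N\log^4N)$ operations a function $\widetilde u_h$ with $\|u_h'-\widetilde u_h\|'\le h^{k+1}\|u_h'\|'$.

Coercivity and $\varepsilon'-\varepsilon\le h^{2k+2}$ give $\|u_h'-w\|'\lesssim\mathcal R(w)+h^{k+1}|w|_1$. Since $\|w\|'\lesssim|w|_1$, the claim follows from the triangle inequality. ∎

When $w$ is the interpolant of $u$, the quantity $\mathcal R(w)$ is the one estimated in [3, Section 5.2]. Those robust error bounds, including the order $h^{k+1/2}$ in the convection dominated regime, therefore hold for the computed function $\widetilde u_h$, up to a term of order $h^{k+1}$.

The solver takes a different form in each regime.

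• *Convection dominated regime*, $H\le c_1h$ everywhere. This holds if $\varepsilon\ll h$ and $\boldsymbol\beta$ does not vanish, or if $\varepsilon\ll h^2$ and $\lambda\equiv1$. Then $V_H=V_h$ and $\mathcal I$ is empty. Proposition 5.2 gives an approximate factorization of the SUPG matrix itself, to any accuracy.

• *Diffusion dominated regime*, $\varepsilon\simeq1$. The coarse space has bounded dimension, and (4.5) is a multilevel iteration.

• *Intermediate regime.* Both parts are active, typically because diffusion dominates only near the zeros of $\boldsymbol\beta$. The bounds are the same.

**Remark 5.2.** The analysis is restricted to two dimensions, quasi-uniform meshes and fields satisfying (A0). In three dimensions, the same crosswind width does not lead to a linear operation count. Our bounds count operations in exact arithmetic. We have not optimized the logarithmic factors or tested the solver numerically.
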